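\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Cok}{Cok}
\newcommand{\La}{\Lambda}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hd}[1]{\par\medskip{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip{\bf #1}\par\nopagebreak}
\newcommand{\pf}{\par\medskip{\sc Proof}\ \ }
\newcommand{\epf}{\hfill\rule{5pt}{10pt}\par}

\begin{document}

\begin{center}
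{\Large\bf Universal extensions and the cotorsion pairs\\[.3em] of Huang and Iyama}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Huang and Iyama attached two families of functorially finite cotorsion pairs to
every artin algebra satisfying the Auslander condition. We give a short,
self-contained proof of their theorem. One row of pairs comes from universal
extensions by the cosyzygies of the algebra, and all the others follow by
pull-backs, syzygies and duality.
\end{abstract}

The Auslander condition bounds the flat dimensions of the terms in the minimal
injective resolution of a ring. It holds for commutative Gorenstein rings, and in
non-commutative algebra it has mostly been studied through grades of Ext-modules
(e.g.\ [AB], [AR1,2], [FGR], [Iy]). Huang and Iyama [HI] discovered that over an
artin algebra it produces two families of cotorsion pairs, each indexed by two
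integers. Along the two edges of the first family one finds the approximations of
Auslander and Bridger [AB] and the approximations by syzygy modules of Auslander
and Reiten [AR1]. The method of grades has since been carried further (e.g.\ [O],
[TH]), but to our knowledge the argument in [HI] remains the only proof of the
whole statement. That argument translates the hypothesis into bounds on grades and
strong grades, and deduces with the help of [AR2; 1.1] that $m$-th syzygies are
$m$-torsionfree and closed under extensions. It then builds one approximation from
a mapping cone and another from a double complex, and splices the two.

Our proof of the theorem needs none of these steps. The cosyzygy $\Omega^{-i}\La$
represents $\Ext^{i+1}_\La(-,\La)$ and has projective dimension at most $i$, so it
has no self-extensions. Universal extensions therefore kill the groups
$\Ext^k_\La(C,\La)$ one after another, and this gives one row of the first family.
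Each further row is obtained from the preceding one by a pull-back and a syzygy.
The individual devices are classical. Universal extensions were used by Bongartz
[B] and iterated by Ringel [R], and the pull-back is that of Salce [S]. The modules
$\Omega^{-i}\La$ also occur in the tilting modules of Iyama and Zhang [IZ].

The theorem is stated in Section 1 and proved in Section 3. Section 2 proves the
standard facts that we use, including the left-right symmetry of the Auslander
condition, so that nothing beyond basic homological algebra is quoted. Section 4,
which is not needed for the main theorem, obtains the one-sided refinement
[HI; 4.8] by changing only the first step.

\medskip
Let $\La$ be an artin algebra over a commutative artinian ring $R$. Modules are
objects of $\md\La$, the category of finitely generated left $\La$-modules. We
write $\DD$ for the Matlis duality, $\Tr$ for the transpose, and
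$(-)^*:=\Hom_\La(-,\La)$. The $k$-th terms ($k\ge0$) of the minimal projective and
injective resolutions of $M$ are $P_k(M)$ and $I_k(M)$, and $\Omega^kM$ and
$\Omega^{-k}M$ are taken in these resolutions. For a simple module $S$, recall that
$P_0(S)$ is a summand of $P_k(M)$ if and only if $\Ext^k_\La(M,S)\ne0$, and that
$I_0(S)$ is a summand of $I_k(M)$ if and only if $\Ext^k_\La(S,M)\neq0$. We put
$\pd0=\id0=-1$. The algebra $\La$ is {\it $\infty$-Gorenstein} (or satisfies the
{\it Auslander condition}) if $\pd I_k(\La)\le k$ for all $k\ge0$.

\sect{1 Main result}

\hd{1.1} We keep the notation of [HI]. The class $\cE(\cC_1,\cC_2)$ consists of the
modules having a submodule in $\cC_2$ with factor module in $\cC_1$, and $\add\cC$
is the closure of $\cC$ under finite direct sums and direct summands. For
$n,m\ge0$, put
\begin{align*}
\cW_n&:=\{C\mid \Ext^k_\La(C,\La)=0\text{ for }1\le k\le n\},&
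\cP_n&:=\{C\mid \pd C<n\},\\
\cF_n&:=\{C\mid \Ext^k_{\La^{op}}(\Tr C,\La)=0\text{ for }1\le k\le n\},&
\cI_n&:=\{C\mid \id C<n\},\\
\cX_{n,m}&:=\cW_n\cap\cF_m,&
\cY_{n,m}&:=\add\cE(\cI_m,\cP_n).
\end{align*}
The modules in $\cF_n$ are the {\it $n$-torsionfree} ones. A superscript $op$
indicates the same construction over $\La^{op}$.

\hd{1.2} Two subcategories $\cX,\cY$ of $\md\La$ form a {\it cotorsion pair} if
\[\cX=\{C\mid\Ext^1_\La(C,\cY)=0\}\quad\text{and}\quad
\cY=\{C\mid\Ext^1_\La(\cX,C)=0\}.\]
The pair is {\it functorially finite} if every module $C$ admits exact sequences
\[0\to Y\to X\to C\to0\quad\text{and}\quad 0\to C\to Y'\to X'\to0\]
with $X,X'\in\cX$ and $Y,Y'\in\cY$. Since $\Ext^1_\La(\cX,\cY)=0$, these give a
right $\cX$-approximation and a left $\cY$-approximation of $C$. So $\cX$ is then
contravariantly finite and $\cY$ is covariantly finite.

\hd{1.3} The following is the main theorem of [HI; 1.3, 4.9]. Its proof is completed
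in 3.4.

\hd{Theorem} {\it Over an $\infty$-Gorenstein artin algebra, each of the following
is a functorially finite cotorsion pair.

(1) $(\cX_{i,j-1},\cY_{i,j})$ for $i\ge0$ and $j\ge1$.

(2) $(\cY_{i,j},\DD\cX^{op}_{j,i-1})$ for $i\ge1$ and $j\ge0$.}

\sect{2 Preliminaries}

\hd{2.1} We begin with a familiar fact (compare [M]).

\hd{Lemma} {\it (1) If $\pd M\le k$, then
$I_0(M)\in\add(I_0(\La)\oplus\cdots\oplus I_k(\La))$.

(2) If $\id M\le k$, then
$P_0(M)\in\add(P_0(\DD\La)\oplus\cdots\oplus P_k(\DD\La))$.}

\pf (1) Let $S$ be a simple module with $\Ext^l_\La(S,\La)=0$ for $0\le l\le k$.
The connecting maps
\[\Hom_\La(S,M)\to\Ext^1_\La(S,\Omega M)\to\cdots\to\Ext^k_\La(S,\Omega^kM)\]
are injective, and the last group is zero because $\Omega^kM$ is projective. So $S$
does not occur in $\soc M$. Assertion (2) is dual.\epf

\hd{2.2} Let $0\le n\le\infty$. As in [HI], $\La$ is called $G_n(1)$ if
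$\id P_k(\DD\La)\le k+1$ for $0\le k<n$, and $G_n(1)^{op}$ if
$\pd I_k(\La)\le k+1$ for $0\le k<n$. By duality, $\La$ is $G_n(1)^{op}$ exactly
when $\La^{op}$ is $G_n(1)$.

\hd{Lemma} {\it (1) If $\La$ is $G_n(1)$ and $\id M\le k<n$, then
$\id\Omega M\le k+1$. In particular, $\id\Omega^kI\le k$ for every injective module
$I$ and every integer $0\le k\le n$.

(2) If $\La$ is $G_n(1)^{op}$, then $\pd\Omega^{-k}\La\le k$ for every integer
$0\le k\le n$.}

\pf (1) We have $\id P_0(M)\le k+1$ by 2.1(2). Now use the exact sequence
$0\to\Omega M\to P_0(M)\to M\to0$. Assertion (2) is dual to the last statement
of (1).\epf

\hd{2.3} The next lemma is Auslander's symmetry theorem [FGR; 3.7]. For artin
algebras it has a quick proof, in the spirit of the correspondences between
injective and projective modules in [AR1] and between simple modules in [Iy].

\hd{Lemma} {\it If $\La$ is $\infty$-Gorenstein, then $\id P_k(\DD\La)\le k$ for all
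$k\ge0$. In particular, $\La$ is both $G_\infty(1)$ and $G_\infty(1)^{op}$.}

\pf We use induction on $k$. Let $S$ be a simple module with
$E:=\Ext^k_\La(\DD\La,S)\ne0$. We have to show $\id P_0(S)\le k$. By induction we
may assume $\Ext^l_\La(\DD\La,S)=0$ for all $l<k$. The left $\La$-modules
$Q^l:=\Hom_\La(\DD\La,I_l(S))$ are projective and form a complex with cohomology
$\Ext^l_\La(\DD\La,S)$. Hence $M:=\Cok(Q^{k-1}\to Q^k)$, where $Q^{-1}:=0$, contains
$E$ and satisfies $\pd M\le k$.

Choose a primitive idempotent $e$ with $e\soc E\ne0$. Then $I:=\DD(e\La)$ is a
summand of $I_0(M)$, so $\pd I\le k$ by 2.1(1). Since
$\Ext^k_\La(I,S)\simeq eE\ne0$, the module $P_0(S)$ is a summand of
$P_k(I)=\Omega^kI$. By induction $\La$ is $G_k(1)$, so $\id\Omega^kI\le k$ by
2.2(1).\epf

\hd{2.4} We also need two basic properties of torsionfree modules from [AB].

\hd{Lemma} {\it (1) Every module in $\cF_m$ is an $m$-th syzygy in some projective
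resolution.

(2) Let $0\to X'\to P\to X\to0$ be exact, with $P$ projective and
$\Ext^1_\La(X,\La)=0$. Then $X\in\cX_{i+1,m}$ if and only if $X'\in\cX_{i,m+1}$.}

\pf For any module $X$, take a projective resolution
$\cdots\to Q_2\to Q_1\to X^*\to0$. Then
$\cdots\to Q_2\to Q_1\to P_0(X)^*\to P_1(X)^*$ is a projective resolution of
$\Tr X$. Dualizing it, we see that
\begin{equation}\tag{$*$}
X\in\cF_m\iff 0\to X\to Q_1^*\to\cdots\to Q_m^*\ \text{ is exact.}
\end{equation}
This gives (1). In (2), the sequence $0\to X^*\to P^*\to X'^*\to0$ is exact, so
$\cdots\to Q_1\to P^*$ is a projective resolution of $X'^*$. Thus $X'\in\cF_{m+1}$
if and only if $0\to X'\to P\to Q_1^*\to\cdots\to Q_m^*$ is exact, and by $(*)$ this
means $X\in\cF_m$. Finally, $\Ext^k_\La(X',\La)\simeq\Ext^{k+1}_\La(X,\La)$ for
$k\ge1$.\epf

\sect{3 The approximation sequences}

For $i\ge0$ and $j\ge1$, consider the following statements about $\La$.

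\medskip
$(A_{i,j})$ \ Every module $C$ admits an exact sequence $0\to Y\to X\to C\to0$ with
$X\in\cX_{i,j-1}$ and $Y\in\cE(\cI_j,\cP_i)$.

$(B_{i,j})$ \ Every module $C$ admits an exact sequence $0\to C\to Y\to X\to0$ with
$X\in\cX_{i,j-1}$ and $Y\in\cE(\cI_j,\cP_i)$.

\medskip
As in [HI; 2.3.3, 4.8], it is enough to establish these two statements.

\hd{3.1 Lemma} {\it If $(A_{i,j})$ and $(B_{i,j})$ hold, then
$(\cX_{i,j-1},\cY_{i,j})$ is a functorially finite cotorsion pair.}

\pf Let $X\in\cX_{i,j-1}$, $K\in\cP_i$ and $L\in\cI_j$. If $i=0$, then $K=0$.
Otherwise $X\in\cW_i$ gives injections
\[\Ext^1_\La(X,K)\hookrightarrow\Ext^2_\La(X,\Omega K)\hookrightarrow\cdots
\hookrightarrow\Ext^i_\La(X,\Omega^{i-1}K)=0.\]
By 2.4(1), $X$ is a $(j-1)$-th syzygy of some module $N$, so
$\Ext^1_\La(X,L)\simeq\Ext^j_\La(N,L)=0$. Therefore
$\Ext^1_\La(\cX_{i,j-1},\cY_{i,j})=0$.

If $\Ext^1_\La(C,\cY_{i,j})=0$, then the sequence in $(A_{i,j})$ splits. If
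$\Ext^1_\La(\cX_{i,j-1},C)=0$, then the sequence in $(B_{i,j})$ splits. Both
subcategories are closed under direct summands, so $C\in\cX_{i,j-1}$ in the first
case and $C\in\cY_{i,j}$ in the second.\epf

\hd{3.2} Universal extensions settle the case $j=1$.

\hd{Proposition} {\it Assume that $\La$ is $G_\infty(1)^{op}$, and let $i\ge0$. Every
module $C$ admits an exact sequence $0\to Y\to X\to C\to0$ with $X\in\cW_i$ and
$Y\in\cP_i$. In particular, $(A_{i,1})$ holds.}

\pf For $i=0$ take $X=C$. Assume the assertion for $i$, and put
$U:=\Omega^{-i}\La$. We have $\Ext^1_\La(-,U)\simeq\Ext^{i+1}_\La(-,\La)$, and
$\pd U\le i$ by 2.2(2). Hence $\Ext^1_\La(U,U)=0$. Choose generators
$\xi_1,\dots,\xi_r$ of the $R$-module $\Ext^1_\La(C,U)$, and let
$0\to U^r\to C'\to C\to0$ be the extension with class $(\xi_1,\dots,\xi_r)$. In the
exact sequence
\[\Hom_\La(U^r,U)\to\Ext^1_\La(C,U)\to\Ext^1_\La(C',U)\to\Ext^1_\La(U^r,U)=0\]
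the first map is surjective. So $\Ext^{i+1}_\La(C',\La)\simeq\Ext^1_\La(C',U)=0$.

By induction there is an exact sequence $0\to Y'\to X\to C'\to0$ with $X\in\cW_i$
and $Y'\in\cP_i$. Since $\Ext^{i+1}_\La(-,\La)$ vanishes on $Y'$ and on $C'$, we get
$X\in\cW_{i+1}$. The kernel $Y$ of the epimorphism $X\to C'\to C$ fits into an exact
sequence $0\to Y'\to Y\to U^r\to0$, so $Y\in\cP_{i+1}$.\epf

\hd{3.3} Two moves now raise $j$ at the expense of $i$. The first is Salce's [S].

\hd{Proposition} {\it Let $i\ge0$ and $j\ge1$.

(1) $(A_{i,j})$ implies $(B_{i,j})$.

(2) If $\La$ is $G_j(1)$, then $(B_{i+1,j})$ implies $(A_{i,j+1})$.}

\pf (1) Put $I:=I_0(C)$ and take a sequence $0\to Y\to X\to I/C\to0$ as in
$(A_{i,j})$. The pull-back $Y'$ of $I\to I/C\leftarrow X$ fits into exact sequences
\[0\to C\to Y'\to X\to0\quad\text{and}\quad0\to Y\to Y'\to I\to0.\]
Choose $K\subseteq Y$ with $K\in\cP_i$ and $Y/K\in\cI_j$. Since $I\in\cI_j$, the
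second sequence gives $Y'/K\in\cI_j$. Thus $Y'\in\cE(\cI_j,\cP_i)$.

(2) Take a sequence $0\to C\to Y\to X\to0$ as in $(B_{i+1,j})$, and an exact
sequence $0\to K\to Y\to L\to0$ with $K\in\cP_{i+1}$ and $L\in\cI_j$. The horseshoe
lemma gives an epimorphism $P:=P_0(K)\oplus P_0(L)\to Y$ whose kernel $Y'$ fits into
an exact sequence
\[0\to\Omega K\to Y'\to\Omega L\to0.\]
Here $\Omega K\in\cP_i$, and $\Omega L\in\cI_{j+1}$ by 2.2(1). So
$Y'\in\cE(\cI_{j+1},\cP_i)$. Let $X'\subseteq P$ be the preimage of $C\subseteq Y$.
We have exact sequences
\[0\to Y'\to X'\to C\to0\quad\text{and}\quad0\to X'\to P\to X\to0.\]
As $X\in\cX_{i+1,j-1}$, the second one and 2.4(2) give $X'\in\cX_{i,j}$. So the first
one is as required in $(A_{i,j+1})$.\epf

\hd{3.4} In view of 2.3, Theorem 1.3 is contained in the following statement, which
is [HI; 4.9].

\hd{Theorem} {\it If $\La$ is $G_\infty(1)$ and $G_\infty(1)^{op}$, then the pairs
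in 1.3(1) and 1.3(2) are functorially finite cotorsion pairs.}

\pf Let $i\ge0$ and $j\ge1$. By 3.2, $(A_{i+j-1,1})$ holds, and 3.3 gives
\begin{equation}\tag{$**$}
(A_{i+j-1,1})\Rightarrow(B_{i+j-1,1})\Rightarrow(A_{i+j-2,2})\Rightarrow\cdots
\Rightarrow(A_{i,j})\Rightarrow(B_{i,j}).
\end{equation}
So 3.1 applies to the pairs in 1.3(1).

Now let $i\ge1$ and $j\ge0$. The hypothesis also holds for $\La^{op}$, so
$(\cX^{op}_{j,i-1},\cY^{op}_{j,i})$ is a functorially finite cotorsion pair in
$\md\La^{op}$. Hence $(\DD\cY^{op}_{j,i},\DD\cX^{op}_{j,i-1})$ is one in $\md\La$.
Since $\DD$ reverses exact sequences and interchanges $\pd$ and $\id$, we have
$\DD\cY^{op}_{j,i}=\cY_{i,j}$.\epf

\hd{3.4.1 Remark} For $i=0$ we obtain the cotorsion pairs $(\cF_m,\cI_{m+1})$. Every
$m$-th syzygy $X$ satisfies $\Ext^1_\La(X,\cI_{m+1})=0$. So the $m$-th syzygies are
exactly the modules in $\cF_m$, and they are closed under extensions. These facts
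are inputs in [HI], whereas here they are consequences.

\sect{4 The one-sided condition $G_n(1)$}

For the pairs in 1.3(1), the condition $G_\infty(1)^{op}$ was used only in 3.2. We
show that $G_n(1)$ alone gives the same sequences in a bounded range. This section
quotes one further result, the Auslander--Reiten formula
$\Ext^1_\La(V,\DD\Tr X)\simeq\DD\underline{\Hom}_\La(X,V)$ for all modules $X$ and $V$
[ARS; IV.4]. Here $\underline{\Hom}$ denotes homomorphisms modulo those which factor
through a projective module.

\hd{4.1} The second half of the next proof is a form of the approximation theorem
[AB; 2.21].

\hd{Proposition} {\it If $\La$ is $G_n(1)$ and $0\le r\le n+1$, then $(A_{r,1})$
holds.}

\pf Let $C$ be a module and put $X_0:=\Omega^rC$. For $0\le k<r$, the module
$V:=\Omega^k\DD\La$ has $\id V<r$ by 2.2(1). So $\Ext^r_\La(C,V)=0$, that is, every
map $X_0\to V$ extends to $P_{r-1}(C)$. Hence
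\[\Ext^{k+1}_{\La^{op}}(\Tr X_0,\La)\simeq\Ext^{k+1}_\La(\DD\La,\DD\Tr X_0)
\simeq\Ext^1_\La(V,\DD\Tr X_0)\simeq\DD\underline{\Hom}_\La(X_0,V)=0.\]
This shows $X_0\in\cF_r$.

Starting from $Y_0:=0$, we construct for $0\le i\le r$ exact sequences
$0\to Y_i\to X_i\to\Omega^{r-i}C\to0$ with $X_i\in\cX_{i,r-i}$ and $Y_i\in\cP_i$. The
case $i=r$ proves the assertion. Suppose that the sequence is given for some $i<r$.
By $(*)$, there is a monomorphism $g:X_i\to Q$ with $Q$ projective and $g^*$
surjective. Put $P:=P_{r-i-1}(C)$, and let $h$ be the composite
$X_i\to\Omega^{r-i}C\subseteq P$. We obtain a commutative diagram with exact rows
and surjective vertical maps, the middle one being the projection:
\[\begin{array}{ccccccccc}
0&\longrightarrow&X_i&\stackrel{(g,h)}{\longrightarrow}&Q\oplus P&\longrightarrow&
X_{i+1}&\longrightarrow&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\longrightarrow&\Omega^{r-i}C&\longrightarrow&P&\longrightarrow&
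\Omega^{r-i-1}C&\longrightarrow&0
\end{array}\]
Since $(g,h)^*$ is surjective, $\Ext^1_\La(X_{i+1},\La)=0$, and 2.4(2) gives
$X_{i+1}\in\cX_{i+1,r-i-1}$. Let $Y_{i+1}$ be the kernel of the right vertical map.
The snake lemma gives an exact sequence $0\to Y_i\to Q\to Y_{i+1}\to0$, so
$Y_{i+1}\in\cP_{i+1}$.\epf

\hd{4.2 Theorem} (cf.\ [HI; 4.8]) {\it Let $\La$ be $G_n(1)$. If $i\ge0$,
$1\le j\le n+1$ and $i+j\le n+2$, then $(\cX_{i,j-1},\cY_{i,j})$ is a functorially
finite cotorsion pair.}

\pf By 4.1, $(A_{i+j-1,1})$ holds. The implications $(**)$ use only $G_{j-1}(1)$,
which holds because $j-1\le n$. Now apply 3.1.\epf

{\small
\sect{References}
\medskip

[AB] M. Auslander, M. Bridger: Stable module theory. Mem. Amer. Math. Soc. 94, 1969.

[AR1] M. Auslander, I. Reiten: $k$-Gorenstein algebras and syzygy modules. J. Pure
Appl. Algebra 92 (1994), 1--27.

[AR2] M. Auslander, I. Reiten: Syzygy modules for Noetherian rings. J. Algebra 183
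(1996), 167--185.

[ARS] M. Auslander, I. Reiten, S. O. Smal\o: Representation theory of Artin algebras.
Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

[B] K. Bongartz: Tilted algebras. Representations of algebras (Puebla, 1980), 26--38,
Lecture Notes in Math. 903, Springer, 1981.

[FGR] R. M. Fossum, P. Griffith, I. Reiten: Trivial extensions of abelian categories.
Lecture Notes in Math. 456, Springer, 1975.

[HI] Z. Huang, O. Iyama: Auslander-type conditions and cotorsion pairs. J. Algebra 318
(2007). Numbers refer to arXiv:math/0702492.

[Iy] O. Iyama: Symmetry and duality on $n$-Gorenstein rings. J. Algebra 269 (2003),
528--535.

[IZ] O. Iyama, X. Zhang: Tilting modules over Auslander-Gorenstein algebras.
arXiv:1801.04738.

[M] J. Miyachi: Injective resolutions of Noetherian rings and cogenerators. Proc. Amer.
Math. Soc. 128 (2000), 2233--2242.

[O] Y. Otake: Auslander-type grade conditions and subcategories related to syzygy
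modules. arXiv:2611.00913.

[R] C. M. Ringel: The category of modules with good filtrations over a quasi-hereditary
algebra has almost split sequences. Math. Z. 208 (1991), 209--223.

[S] L. Salce: Cotorsion theories for abelian groups. Symposia Mathematica XXIII, 11--32,
Academic Press, 1979.

[TH] X. Tang, Z. Huang: Cograde conditions and cotorsion pairs. arXiv:1907.05602.
\par}

\end{document}
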